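\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{The Cox Ring of a Del Pezzo Surface Is the Ring of a Hessenberg Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\G}{\Gamma}
\newcommand{\Pf}{\noindent{\bf Proof. }}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{stat}{Proposition}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem{cor}[stat]{Corollary}
\newtheorem*{thm}{Theorem}

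\begin{document}
\maketitle
\begin{abstract}
We identify the Cox ring of every Del Pezzo surface of degree at most $5$
with the ring of sections of a line bundle on a smooth Hessenberg variety of
type $E_r$. This variety resolves the singularities of the projective
spectrum. The universal torsor is then described, in every degree including
$1$, by one condition: the span of $x,Ax,\dots,A^{r-4}x$ lies in the cone of
highest weight vectors, for a regular semisimple $A$. The same proof works for
all of Mukai's blow-ups of finite type and gives a uniform proof that their
Cox rings are finitely generated.
\end{abstract}

Let $X$ be a smooth Del Pezzo surface, the blow-up of $\PP^2$ in $r$ points,
$4\le r\le 8$. Write $\A(X)=\Spec Cox(X)$ and $\PP(X)=\Proj Cox(X)$, the
grading being given by the anticanonical degree. Batyrev and Popov \cite{BP}
observed that $\PP(X)$ behaves much like a flag variety $G/P$ of the group of
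type $E_r$, and Popov \cite{Po} added to the evidence by proving that $\A(X)$
has rational Gorenstein singularities. Batyrev's conjecture that $\PP(X)$
embeds in $G/P$ was established by Popov, Derenthal \cite{De}, and Serganova
and Skorobogatov \cite{SS1,SS3}. For $r\le7$ the last two authors also
described the universal torsor as an intersection of $r-3$ dilatations of the
cone over $G/P$ \cite{SS2}.

Here we show that the resemblance comes from a Borel--Weil theorem: $Cox(X)$
is itself a ring of sections on a standard variety of Lie theory. The natural
generality is that of Mukai \cite{Mu1}. Fix integers $a,b\ge2$ and $c\ge1$ with
\[
 \frac1a+\frac1b+\frac1c>1,\qquad (a,b)\ne(2,2),
\]
and consider blow-ups of $(\PP^{b-1})^{a-1}$ in $r=b+c$ points. Their Cox rings
are rings of invariants of unipotent groups of the kind introduced by Nagata.
Del Pezzo surfaces are the case $(a,b,c)=(2,3,r-3)$.

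Let $G$ be the reductive group whose maximal torus $T$ is the N\'eron--Severi
torus and whose Dynkin diagram is $T_{a,b,c}$. Let $V$ be the representation
attached to the end of the leg of length $c$, and $C\subset V$ the cone of
highest weight vectors, so that $\PP(C)=G/P$. The whole leg defines a flag
variety $\FF$ of $G$. Its points are flags $F_1\subset\dots\subset F_c$ of
vector spaces contained in $C$, with $\dim F_i=i$. For $A$ in $T$ or in
$\Lie T$ put
\begin{align*}
 \HH(A)&=\{F\in\FF : AF_i\subset F_{i+1}\text{ for }1\le i<c\},\\
 \KK(A)&=\{x\in V:\langle x,Ax,\dots,A^{c-1}x\rangle\subset C\},
\end{align*}
both with the reduced structure, and let $\LL$ be the line bundle $F_1^*$.

\begin{thm}
Over an algebraically closed field of any characteristic, let $X$ be an
arbitrary Del Pezzo surface of degree at most $5$, or the blow-up of
$(\PP^{b-1})^{a-1}$ in $b+c$ general points. Then there is a regular element
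$A$ of $T$ or of $\Lie T$ with the following properties.
\begin{enumerate}
\item The variety $\HH(A)$ is smooth and irreducible, and there is an
isomorphism of $\Pic X$-graded rings
\[
 Cox(X)\cong\bigoplus_{n\ge0}\G(\HH(A),\LL^n).
\]
\item The morphism $\HH(A)\to\PP(X)$ is a resolution of singularities. The
morphism $\A(X)\to V$ is finite and injective, with image $\KK(A)$. For a Del
Pezzo surface it induces an isomorphism $\PP(X)\cong\PP(\KK(A))$.
\item For general polynomials $f_1,\dots,f_c$ of degree $c-1$ one has
$\KK(A)=\bigcap_{i=1}^c f_i(A)^{-1}C$ as sets.
\end{enumerate}
\end{thm}

For a Del Pezzo surface, $A$ is the period point of a nodal or cuspidal
anticanonical curve. Part 3 extends the description of \cite{SS2} to degree $1$
and to higher dimensions, with explicit dilatations. Part 1 contains the finite
generation theorem of Mukai \cite{Mu2} and of Castravet and Tevelev \cite{CaT}.
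They proceed case by case; here the ring is finitely generated because $\FF$ is
projective. We also deduce a Weyl character formula for $Cox(X)$, and a
presentation of all universal torsors over any smooth cubic surface with a
rational point in characteristic $0$.

For $A\in\Lie T$ the variety $\HH(A)$ is a parabolic version of the regular
semisimple Hessenberg varieties of De Mari, Procesi and Shayman \cite{DPS}.
Their analogues for $A\in T$ are known as Lusztig varieties \cite{BHL}. Our
induction uses the affine charts of \cite{BP,Po} together with the grading of
$V$ exploited in \cite{SS1}. The new observation is that $\HH(A)$ has charts of
the same shape. Other links between these varieties and groups appear in
\cite{Br,FM,GSB}, in \cite{SV} for type $D$, and in \cite{SS2,DH} over
nonclosed fields.

\medskip
{\bf Remark on rationality.} Colliot-Th\'el\`ene and Sansuc \cite{CTS} asked
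whether a universal torsor with a rational point is rational. This is true in
degree $4$ \cite{TZ} and false in degrees $2$ and $1$ \cite{STZ}. The
presentation obtained below does not settle the remaining case of cubic
surfaces.

\section{Preliminaries}

Until Section~\ref{arith} the ground field $\Bbbk$ is algebraically closed. We
fix $a$ and $b$ and let $r=b+c$ vary, allowing $c=0$ to start the induction.

\subsection{The Group}

Let $\Lambda_r$ be the lattice with basis $h_1,\dots,h_{a-1},l_1,\dots,l_r$ and
with Mukai's form \cite{Mu1}
\[
 h_j\cdot h_{j'}=b-1-\delta_{jj'},\qquad h_j\cdot l_i=0,\qquad
 l_i\cdot l_{i'}=-\delta_{ii'} .
\]
Put $\deg h_j=b$ and $\deg l_i=1$. The vectors
\[
 \beta_i=l_i-l_{i-1}\ \ (2\le i\le r),\qquad l_1+\dots+l_b-h_1,\qquad
 h_j-h_{j+1}\ \ (1\le j\le a-2)
\]
have square $-2$ and span the kernel of $\deg$. They are the simple roots of a
root system of type $T_{a,b,c}$ (of type $A_{a-1}\times A_{b-1}$ if $c=0$), with
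coroots $\alpha^\vee(\lambda)=-\alpha\cdot\lambda$. Let $G_r$ be the reductive
group with this root datum, $T$ its maximal torus and $W_r$ its Weyl group.

Let $V_r$ be the Weyl module with highest weight $l_r$, and let $C_r\subset V_r$
be the cone over the closed orbit $G_r/P$. The weights in $W_rl_r$ are called
\emph{extremal}. All weights satisfy $\lambda^2\ge-1$, with equality exactly
for the extremal ones, because $\lambda^2$ is strictly concave on the
hyperplane $\deg\lambda=1$. For extremal $E$ let $x_E$ be the coordinate on the
weight line of $E$. We write $x_i=x_{l_i}$, and $v_i$ for the corresponding
weight vector. The $T$-fixed points of $G_r/P$ are the extremal weight lines.
By Borel's fixed point theorem, the $x_E$ therefore have no common zero on
$C_r\setminus0$. Functions on $T$-varieties are graded by $\Lambda_r$, with the
sign for which $x_E$ has degree $E$.

For $c=0$ we have $V_b=\Bbbk^a\otimes\Bbbk^b$, with weights
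\[
 e_{i0}=l_i,\qquad e_{ij}=h_j-(l_1+\dots+l_b)+l_i\qquad
 (1\le i\le b,\ 1\le j<a).
\]

Let $c\ge1$. The Levi subgroup of $P$ is $G_{r-1}\times\GG_m$. Its second
factor grades $V_r=\bigoplus_{j\ge0}V^j$, where $V^j$ has the weights with
$\lambda\cdot l_r=j-1$; in particular $V^0=\Bbbk v_r$. Let $U$ be the unipotent
radical of the opposite parabolic subgroup. Its Lie algebra is
$\uu=\bigoplus_{j\ge1}\uu_j$, where $\uu_j$ has the roots with
$\alpha\cdot l_r=j$. Every root of $\uu$ is a sum of roots of $\uu_1$, and the
roots of $\uu_1$ form a single $W_{r-1}$-orbit \cite{ABS}. Hence
$V^1=\uu_1v_r$ is the minuscule $G_{r-1}$-module with highest weight
$l_{r-1}$, and we identify it with $V_{r-1}$. The map $u\mapsto uv_r$ is an
isomorphism of $U$ onto $C_r\cap\{x_r=1\}$.

The first lemma is well known.

\begin{lemma}\label{lines}
A vector subspace of $C_r$ that contains $v_r$ lies in $\Bbbk v_r+C_{r-1}$.
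\end{lemma}

\Pf Let $y\ne0$ be a vector of this subspace with $x_r(y)=0$. It is tangent to
$C_r$ at $v_r$, so $y\in\uu v_r$. Its last nonzero graded component lies in
$C_r\cap\uu_jv_r$ for some $j$, as one sees by taking a limit under $\GG_m$.
This closed $T$-stable cone then contains an extremal weight vector. The
weights of $\uu_jv_r$ have square $2j-3$, so $j=1$ and $y\in V^1$. Thus the
point $[y]\in G_r/P$ is fixed by $\GG_m$. Its orbit under the centralizer of
$\GG_m$ is therefore closed, and the only closed orbit in $\PP(V^1)$ is
$\PP(C_{r-1})$. \qed

\medskip
The \emph{neighbours} of an extremal weight $E$ are the extremal weights
$E+\alpha$, where $\alpha$ is a root with $\alpha\cdot E=1$. This relation is
symmetric, and the neighbours of $l_r$ are the weights of $V_{r-1}$. We compare
weights by a linear height function that is positive on positive roots.

\begin{lemma}\label{neigh}
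Let $c\ge1$. An extremal weight $E\ne l_r,l_{r-1}$ has at least two neighbours
higher than itself.
\end{lemma}

\Pf Any extremal weight $E\ne l_r$ has a higher neighbour. Indeed, $E$ is not
dominant, so some positive root has positive product with $E$. This root is a
sum of roots $\alpha$ with $\alpha\cdot E=1$, and one of these is positive.

Now let $E\ne l_r,l_{r-1}$, and let $E'$ be a higher neighbour. Then $E$ is not
the highest neighbour of $E'$: either $E'$ has a neighbour higher than $E'$, or
$E'=l_r$ and its highest neighbour is $l_{r-1}$. The neighbours of $E'$ form
one orbit of the Weyl group of the roots orthogonal to $E'$. So there is a
positive root $\alpha$ with $\alpha\cdot E'=0$ and $\alpha\cdot E>0$. The root
$E-E'$ is not orthogonal to $E'$, so it is not proportional to $\alpha$. Hence
$\alpha\cdot E=\alpha\cdot(E-E')=1$, and $E+\alpha$ is a higher neighbour
different from $E'$. \qed

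\subsection{The Blow-ups}

An element $A\in\Lie T$ is a homomorphism $\tau\colon\Lambda_r\to\Bbbk$, and an
element $A\in T$ is a homomorphism $\tau\colon\Lambda_r\to\Bbbk^*$. We call
these the \emph{additive} and the \emph{multiplicative} case. In both, $A$ acts
on vectors of weight $\lambda$ by $\tau(\lambda)$. We call $A$ \emph{regular}
if no root lies in the kernel of $\tau$. The restriction of a regular $A$ to
$\Lambda_{r-1}$ is regular, and we denote it by the same letter. Put
$\tau_i=\tau(l_i)$.

Let $A$ be regular. For $1\le j<a$ let $\Pi_j$ be the span of the monic
polynomials in $t$ of degree $b$ whose roots have sum (respectively, product)
$\tau(h_j)$. This is one linear condition on the coefficients, so
$\dim\Pi_j\le b$. The space $\Pi_j$ contains
\begin{equation}\label{fij}
 f_{ij}(t)=\bigl(t-\tau(e_{ij})\bigr)\prod_{i'\le b,\ i'\ne i}(t-\tau_{i'}),
 \qquad 1\le i\le b .
\end{equation}
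By regularity, for $i'\le b$ we have $f_{ij}(\tau_{i'})\ne0$ exactly when
$i'=i$. Also $\tau(e_{1j})\ne\tau(e_{2j})$. So these polynomials form a basis
of $\Pi_j$ and have no common zero. The spaces $\Pi_j$ define a morphism
\[
 \varphi\colon\A^1\to(\PP^{b-1})^{a-1}.
\]
The points $\varphi(\tau_1),\dots,\varphi(\tau_b)$ are the coordinate points in
every factor. The definition of $\Pi_j$ does not depend on the order of the
$l_i$, so all the points $\varphi(\tau_1),\dots,\varphi(\tau_r)$ are distinct.
Let $X_r(A)$ be the blow-up in these points. Its Picard group is $\Lambda_r$.

\begin{lemma}\label{all}
Every Del Pezzo surface of degree at most $5$ is of the form $X_r(A)$ with $A$
regular. So is the blow-up of $(\PP^{b-1})^{a-1}$ in $r$ general points.
\end{lemma}

\Pf A Del Pezzo surface $X$ has an integral singular anticanonical curve $D$.
In degree $1$ all anticanonical curves are integral, and one of them is
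singular because the blow-up of the base point has Euler characteristic
$12\ne0$. In higher degree, blow up general points and take the image of such a
curve.

The smooth locus of $D$ has a coordinate $t$, with values in $\Bbbk$ if $D$ is
cuspidal and in $\Bbbk^*$ if $D$ is nodal. It identifies $\Pic D$ with
$\ZZ\times\Bbbk$ or $\ZZ\times\Bbbk^*$, the point $t$ having class $(1,t)$.
Write the restriction map $\Pic X\to\Pic D$ as $(\deg,\tau)$. An exceptional
curve $E$ meets $D$ in the single smooth point $t=\tau(E)$. Every root is a
difference of two disjoint exceptional curves, so $\tau$ is regular. The map
$D\to\PP^2$ is given by the complete linear system of $h_1|_D$, so it is
$\varphi$. Hence $X=X_r(A)$.

For the second statement consider arrays $(u_{ijs})$ of nonzero scalars, where
$1\le i\le b$, $0\le j<a$ and $1\le s\le c$. An array defines a configuration:
its first $b$ points are the coordinate points, and its point number $b+s$ has
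coordinates $(u_{ijs}/u_{i0s})_i$ in the $j$-th factor. General configurations,
up to projective transformations of the factors, are thus the points of the
torus $M$ of arrays modulo products of arrays that are independent of one
index. By \eqref{fij}, the array of $X_r(A)$ is $\tau_{b+s}-\tau(e_{ij})$. In
$M$ it has the form
\[
 (\xi_i+\eta_j+\zeta_s)\qquad\text{or}\qquad(1-\xi_i\eta_j\zeta_s),
\]
and all general values of $\xi,\eta,\zeta$ occur. We must show that these two
families together are dense in $M$. This assertion is symmetric in $a,b,c$. It
is trivial if $c=1$. It holds for $(2,2,c)$, because
$u_{11s}u_{20s}/(u_{10s}u_{21s})$ is a nonconstant function of $\zeta_s$. It
holds for $(2,3,c)$ with $c\le5$ by the first statement. Up to order, these are
all the triples. \qed

\medskip
We shall use the following standard description of the Cox ring of the blow-up
in distinct points $P_1,\dots,P_r$. Let $S$ be the multihomogeneous coordinate
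ring of $(\PP^{b-1})^{a-1}$, and let
$\widetilde S=S[x_1^{\pm1},\dots,x_r^{\pm1}]$. For an index $i$ and a point $Q$
let $\widetilde S(i,Q)$ be the span of the homogeneous elements
$fx_1^{-m_1}\cdots x_r^{-m_r}$ such that $f$ has multiplicity at least $m_i$ at
$Q$. This subring determines $Q$, and the Cox ring is
\begin{equation}\label{cox}
 \widetilde S(1,P_1)\cap\dots\cap\widetilde S(r,P_r).
\end{equation}
Inverting $x_i$ removes the $i$-th term of this intersection. The Cox ring is
factorial and each $x_i$ is prime in it \cite[\S1.5]{ADHL}.

\section{The Hessenberg Variety}

We need flags of several lengths. For $1\le m\le c+1$ the subspaces
\[
 F_i^0=\langle v_r,v_{r-1},\dots,v_{r-i+1}\rangle,\qquad 1\le i\le m,
\]
form a flag stable under the Borel subgroup. Let $\FF_r^m$ be the flag variety
of $G_r$ that parametrizes its translates. The subgroup $SL_{c+1}$ with simple
roots $\beta_{b+1},\dots,\beta_r$ acts on $F^0_{c+1}$ in the standard way.
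Hence $F_{c+1}^0\subset C_r$, and every flag $F_1\subset\dots\subset F_m$ inside
a translate of $F_{c+1}^0$ belongs to $\FF_r^m$.

For regular $A$ define the reduced varieties
\begin{align*}
 \HH_r^m(A)&=\{F\in\FF_r^m: AF_i\subset F_{i+1}\text{ for }1\le i<m\},\\
 \NN_r^m(A)&=\{(F,x):F\in\HH_r^m(A),\ x\in F_1\},
\end{align*}
and put $\NN_b^0(A)=V_b$. They are stable under $T$. A representative of
$w\in W_r$ maps $\HH_r^m(A)$ onto $\HH_r^m(wA)$, and it permutes the extremal
coordinates up to scalars. So a statement about $x_r$ that holds for all regular
$A$ gives a statement about each $x_E$. We refer to this as \emph{symmetry}.

The next proposition is the counterpart of the charts of
\cite[Prop.~4.4]{BP}.

\begin{stat}\label{chart}
Let $c\ge1$, and let either $2\le m\le c+1$ or $m=c=1$. Then
\[
 \HH_r^m(A)\cap\{x_r\ne0\}\cong\NN_{r-1}^{m-1}(A).
\]
If $F_1$ is spanned by $x=v_r+x^1+x^2+\cdots$ with $x^j\in V^j$, then the
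corresponding vector of $V_{r-1}$ is $y=(A-\tau_r)x^1$. The isomorphism is
$T$-equivariant if $T$ acts on $y$ through its action on $V^1$ twisted by the
character $-l_r$.
\end{stat}

\Pf If $m=c=1$, then $G_r$ has type $A$ and $\uu=\uu_1$. So $x\mapsto x^1$
identifies the chart with $V_b$, and $A-\tau_r$ is invertible on $V_b$.

Let $m\ge2$. The unipotent radical of $P$ acts trivially on
$(V^0\oplus V^1)/V^0$. Hence the part $\{x_r\ne0\}$ of $\FF_r^m$ is
$U\times\FF_{r-1}^{m-1}$, where $(u,F')$ corresponds to the flag $u\bar F$ with
$\bar F_i=\Bbbk v_r\oplus F'_{i-1}$. This flag lies in $\HH_r^m(A)$ exactly when
\begin{equation}\label{cond}
 B\bar F_i\subset\bar F_{i+1}\quad(1\le i<m),\qquad\text{where }B=u^{-1}Au .
\end{equation}
Write $B=A+n$ with $n\in\uu$ in the additive case, and $B=nA$ with $n\in U$ in
the multiplicative case. Since $A$ is regular, $u\mapsto n$ is an isomorphism of
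varieties: in root coordinates ordered by height it is triangular with
invertible diagonal. Consequently
\[
 u\mapsto y=Bv_r-\tau_rv_r
\]
is a closed embedding of $U$ into $V_r$. Its image is $\uu v_r$ or
$\tau_r(Uv_r-v_r)$. This image is $G_{r-1}$-stable and contains
$\Bbbk v_{r-1}$, so it contains $C_{r-1}$. As $Bv_r=u^{-1}Ax$, the component of
$y$ in $V^1$ is $(A-\tau_r)x^1$.

The condition \eqref{cond} for $i=1$ says that $y\in F_1'$. Suppose it holds. We
claim that $n$ preserves $\bar F_i$ for $i\ge2$. To check this we may conjugate
$n$ and $F'$ by $G_{r-1}$ so that $F'$ is the standard flag. Then $n$ belongs to
the root space or root subgroup of $-\beta_r$. The claim follows because
$l_r-\beta_r=l_{r-1}$, while $l_r-2\beta_r$ and $l_i-\beta_r$ for $i<r$ are not
weights.

By the claim, for $i\ge2$ the condition \eqref{cond} is equivalent to
$A\bar F_i\subset\bar F_{i+1}$, that is, to $AF'_{i-1}\subset F'_i$. So the
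closed embedding $(u,F')\mapsto(F',y)$ maps the chart onto
$\NN_{r-1}^{m-1}(A)$. Equivariance is clear from the formulas. \qed

\begin{cor}\label{smooth}
The variety $\HH_r^m(A)$ is smooth, irreducible and rational, and no $x_E$
vanishes identically on it.
\end{cor}

\Pf For $m=1$ it is $G_r/P$. Let $m\ge2$. The charts $\{x_E\ne0\}$ cover the
variety. By symmetry and induction on $m$, each is nonempty, smooth,
irreducible and rational. The charts of $l_r$ and $l_{r-1}$ meet, because
$x_{r-1}$ does not vanish identically on $\NN_{r-1}^{m-1}(A)$. By symmetry the
charts of $wl_r$ and $wl_{r-1}$ meet for every $w\in W_r$. The group $W_r$ is
generated by the stabilizer of $l_r$ and the reflection exchanging $l_r$ and
$l_{r-1}$. So the union of the charts is connected. \qed

\medskip
From now on we omit the index $m$ when $m=c$. We write $\KK_r(A)\subset V_r$ for
the set $\KK(A)$ of the introduction.

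\begin{lemma}\label{image}
For $c\ge1$ the image of $\NN_r(A)\to V_r$ is $\KK_r(A)$.
\end{lemma}

\Pf If $(F,x)\in\NN_r(A)$, then $x,\dots,A^{c-1}x\in F_c\subset C_r$. We prove
the opposite inclusion by induction, the case $c=1$ being trivial. Let
$0\ne x\in\KK_r(A)$. By symmetry and scaling we may assume that $x=uv_r$ with
$u\in U$. Define $B$ and $y$ as in the proof of Proposition~\ref{chart}. The
span of $v_r,y,By,\dots,B^{c-2}y$ is
$u^{-1}\langle x,\dots,A^{c-1}x\rangle$, so it lies in $C_r$. The vectors $B^iy$
have no component in $V^0$. By Lemma~\ref{lines} they span a subspace of
$C_{r-1}\subset V^1$. Since $B-A$ raises the grading, $B^iy=A^iy$ for
$i\le c-2$. Thus $y\in\KK_{r-1}(A)$. By induction $y$ lifts to $\NN_{r-1}(A)$,
and then $x$ lifts to $\NN_r(A)$ by Proposition~\ref{chart}. \qed

\begin{lemma}\label{curve}
For $c\ge1$ there is a vector $z\in V_r$, with all extremal coordinates
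nonzero, such that $(A-t)z\in\KK_r(A)$ for every $t\in\Bbbk$.
\end{lemma}

\Pf By Corollary~\ref{smooth} there is a point $(F,z)\in\NN_r^{c+1}(A)$ with all
$x_E(z)\ne0$. The vectors $A^i(A-t)z$ with $i<c$ lie in $F_{c+1}\subset C_r$.
\qed

\section{$Cox(X_r)$ as a Ring of Sections}

Put $R_r(A)=\G(\NN_r(A),\OO)$. For $c\ge1$ this is
$\bigoplus_{n\ge0}\G(\HH_r(A),\LL^n)$. It is a normal $\Lambda_r$-graded domain
by Corollary~\ref{smooth}. It is a finite module over $\Bbbk[V_r]$, because
$\NN_r(A)\to V_r$ is proper.

\begin{stat}\label{main}
For every regular $A$ there is a $\Lambda_r$-graded isomorphism
$R_r(A)\cong Cox(X_r(A))$.
\end{stat}

\subsection{Proof of the Proposition}

We use induction on $r$, for all regular $A$ at once. For $r=b$ the variety
$X_b(A)$ is toric, and its invariant prime divisors have the classes $e_{ij}$,
$0\le j<a$. So its Cox ring is $\Bbbk[V_b]$.

Let $r>b$ and $R=R_r(A)$. Proposition~\ref{chart} gives a graded isomorphism
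\begin{equation}\label{loc}
 R[x_r^{-1}]\cong R_{r-1}(A)[x_r^{\pm1}].
\end{equation}
For each weight $E$ of $V_{r-1}$ it takes $x_E$ to a nonzero multiple of $x_E$.
By induction and symmetry, all extremal coordinates are prime in $R_{r-1}(A')$,
for every regular $A'$. No two of them are associated, since their degrees
differ.

\medskip
\noindent\emph{Step 1: $R=R[x_r^{-1}]\cap R[x_{r-1}^{-1}]$.}
As $R$ is normal, it is enough to show that every irreducible component $Z$ of
$\{x_r=x_{r-1}=0\}$ in $\Spec R$ has codimension at least $2$. If all $x_E$
vanish on $Z$, then $Z$ is the vertex of the cone. Otherwise let $E$ be an
extremal weight of maximal height such that $x_E$ does not vanish on $Z$. Then
$E\ne l_r,l_{r-1}$. By Lemma~\ref{neigh} it has two higher neighbours $E'$ and
$E''$, and $x_{E'}$, $x_{E''}$ vanish on $Z$. By \eqref{loc} and symmetry,
these two functions are non-associated primes of $R[x_E^{-1}]$. This proves the
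bound.

\medskip
\noindent\emph{Step 2: $R$ has the form \eqref{cox}.}
Let $\widetilde R=R[(x_1\cdots x_r)^{-1}]$. By \eqref{loc} and induction there
is a graded isomorphism $\widetilde R\cong\widetilde S$, preserving the $x_i$ up
to scalars, under which
\[
 R[x_r^{-1}]=\bigcap_{i\ne r}\widetilde S(i,P_i)
\]
for certain points $P_i$. Now use the symmetry that exchanges $l_{r-1}$ and
$l_r$. It gives a second graded isomorphism $\widetilde R\cong\widetilde S$,
under which
\[
 R[x_{r-1}^{-1}]=\bigcap_{i\ne r-1}\widetilde S(i,P_i').
\]
A graded automorphism of $\widetilde S$ rescales the $x_i$ and changes
coordinates linearly in each factor $\PP^{b-1}$. After moving the points $P'_i$
we may therefore assume that the two isomorphisms coincide. For $i\le r-2$,
inverting every $x_{i'}$ with $i'\ne i$ gives
$\widetilde S(i,P_i)=\widetilde S(i,P_i')$, so $P_i=P_i'$. Put $P_r=P'_r$. By
Step 1,
\[
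 R=\bigcap_{i=1}^r\widetilde S(i,P_i).
\]

\medskip
\noindent\emph{Step 3: the position of the points.}
For each $j$ the elements
\[
 z_{ij}=x_{e_{ij}}\prod_{i'\le b,\ i'\ne i}x_{i'},\qquad 1\le i\le b,
\]
form a basis of the component $R_{h_j}=S_{h_j}$. This holds in $\Bbbk[V_b]$ and
is preserved by \eqref{loc}. We use the $z_{ij}$ as coordinates on the $j$-th
factor. For the vector $z$ of Lemma~\ref{curve} we have
\[
 x_E\bigl((A-t)z\bigr)=(\tau(E)-t)\,x_E(z).
\]
After rescaling the $z_{ij}$ by nonzero constants, this gives
$z_{ij}((A-t)z)=f_{ij}(t)$.

Fix $s\le r$. By Lemmas \ref{image} and \ref{curve}, the vector $(A-\tau_s)z$
lifts to a point of $\Spec R$, and $x_s$ vanishes at this point. A linear form
in $S_{h_j}$ that vanishes at $P_s$ is divisible by $x_s$ in $R$, by Step 2. So
it vanishes at the lifted point as well. In other words, it vanishes at
$\varphi(\tau_s)$. Hence $P_s=\varphi(\tau_s)$, and $R=Cox(X_r(A))$. \qed

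\subsection{Proof of the Theorem}

Part 1 follows from Lemma~\ref{all}, Corollary~\ref{smooth} and
Proposition~\ref{main}.

For part 2 write $X_r=X_r(A)$. Over $\{x_r\ne0\}$ the morphism
$\HH_r(A)\to\PP(X_r)$ is $\NN_{r-1}(A)\to\A(X_{r-1})$. By induction, it is
birational, and hence so is $\NN_r(A)\to\A(X_r)$. The morphism
$\A(X_r)\to V_r$ is finite, and its image is $\KK_r(A)$ by Lemma~\ref{image}. On
the slice $\{x_r=1\}$, its composite with the linear map
$x\mapsto(A-\tau_r)x^1$ is $\A(X_{r-1})\to V_{r-1}$. Injectivity follows by
induction and symmetry. In the Del Pezzo case $r-1\le7$, so $Cox(X_{r-1})$ is
generated by the sections of the exceptional curves \cite[Theorem~3.2]{BP}.
Then $\A(X_{r-1})\to V_{r-1}$ is a closed embedding. The same holds for each
chart, so $\PP(X_r)\to\PP(V_r)$ is a closed embedding.

For part 3, recall that $C$ is cut out by quadrics \cite{Ram}. Choose finitely
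many such quadrics, homogeneous for the $\Lambda_r$-grading. Let $Q$ be one of
them, of degree $\nu$. Decompose it as
$Q=\sum_{\lambda+\mu=\nu}Q_{\lambda\mu}$ according to pairs of weights. For a
polynomial $f$ we have
\[
 Q(f(A)x)=\sum_{\lambda+\mu=\nu}
 f(\tau(\lambda))\,f(\tau(\mu))\,Q_{\lambda\mu}(x).
\]
Of the two numbers $\tau(\lambda)+\tau(\mu)$ and $\tau(\lambda)\tau(\mu)$, one is
the constant $\tau(\nu)$. Call the other $\theta$. If $f$ is monic with roots
$t_1,\dots,t_{c-1}$, then
\[
 f(\tau(\lambda))f(\tau(\mu))=\prod_{i=1}^{c-1}
 \bigl(t_i^2-(\tau(\lambda)+\tau(\mu))t_i+\tau(\lambda)\tau(\mu)\bigr)
\]
is a polynomial $N_\nu f$ in $\theta$, of degree at most $c-1$. The root of its
$i$-th factor is a nonconstant function of $t_i$. So the polynomials $N_\nu f$
span the space of all polynomials of degree less than $c$. For general
$f_1,\dots,f_c$, the operators $f_i(A)$ are invertible and the $N_\nu f_i$ form
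a basis of this space for each $\nu$. If all $f_i(A)x$ lie in $C$, it follows
that $f(A)x\in C$ for every monic $f$ of degree $c-1$. As $C$ is a closed cone,
this means that $x\in\KK(A)$. The other inclusion is obvious. \qed

\section{Two Consequences}

\subsection{A Character Formula}

Popov's theorem now becomes a vanishing theorem for the powers of $\LL$, as on a
flag variety. His induction applies to all $(a,b,c)$, and we include it for
completeness; see also \cite{GOST}. The resulting formula gives the dimension of
every linear system on $X_r(A)$. For $n+3$ points in $\PP^n$ a different
formula, of Verlinde type, is given in \cite{SX}.

\begin{cor}
Let $\Bbbk$ have characteristic $0$, let $c\ge1$ and let $X=X_r(A)$. Then
$H^i(\HH_r(A),\LL^n)=0$ for $i>0$ and $n\ge0$, and
\[
 \sum_{\deg L=n}h^0(X,L)\,e^L=\sum_{w\in W_r/W_b}w\left(
 \frac{e^{nl_r}}{\prod_{s=b+2}^r(1-e^{l_{s-1}-l_s})\,
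 \prod_{i=1}^{b}\prod_{j=0}^{a-1}(1-e^{e_{ij}-l_{b+1}})}\right).
\]
\end{cor}

\Pf The vanishing says that $H^i(\NN_r(A),\OO)=0$ for $i>0$, that is, that
$\A(X)$ has rational singularities. In this form it is trivial for $r=b$. By
induction and Proposition~\ref{chart}, $Y=\PP(X)$ has rational singularities.
Its class group is generated by $\OO(1)$, because the complement of the prime
divisor $\{x_r=0\}$ is affine and factorial. So $\omega_Y=\OO(-d)$ for some
$d$. This sheaf is the direct image of the canonical sheaf of the rational
variety $\HH=\HH_r(A)$. It thus has no sections, and $d>0$. The theorems of
Grauert--Riemenschneider and Kawamata--Viehweg give
\[
 H^i(\HH,\LL^n)=H^i(Y,\omega_Y(n+d))=H^i(\HH,\omega_\HH\otimes\LL^{n+d})=0 .
\]

The formula is the Atiyah--Bott localization formula for $\LL^n$ on $\HH$. The
$T$-fixed points of $\FF_r$ are the flags $wF^0$ with $w\in W_r/W_b$. They are
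$A$-stable, so all of them lie in $\HH$. Applying Proposition~\ref{chart}
repeatedly, we find local coordinates at $F^0$ of degrees $l_{s-1}-l_s$ and
$e_{ij}-l_{b+1}$, with the indices displayed. Symmetry gives the degrees at the
other fixed points. \qed

\subsection{Nonclosed Fields}\label{arith}

\begin{cor}\label{forms}
Let $X$ be a Del Pezzo surface of degree at most $5$ over a field $k$ of
characteristic $0$. Suppose that $X$ has a geometrically integral singular
anticanonical curve $D$ defined over $k$. Let $A$ be obtained from $D$ over
$\bar k$ as in Lemma~\ref{all}. Then for every universal torsor $\mathfrak T$
over $X$ there is a $k$-form of $(G,T,V)$ in which $\KK(A)$ is defined over $k$
and contains $\mathfrak T$ as a $T$-stable dense open subset.
\end{cor}

\Pf Let $\rho\colon\Gal(\bar k/k)\to W_r$ be the action on $\Pic X_{\bar k}$.
Start from the split form of $(G,T,V)$. In a split semisimple group, every
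continuous homomorphism from the Galois group to the Weyl group is the type of
some maximal torus \cite{Gi,Rag}. Applied to the derived group of $G$, this
lifts $\rho$ to a cocycle $n_\sigma$ with values in the normalizer of $T$. Twist
$(G,T,V)$ by this cocycle.

An element $\sigma$ of the Galois group replaces the coordinate $t$ on the
smooth locus of $D_{\bar k}$ by $\kappa t+\kappa'$ in the cuspidal case, and by
$\kappa t^{\pm1}$ in the nodal case, with $\kappa\ne0$. For an exceptional curve
$E$, the number $\tau(E)$ is the coordinate of $E\cap D$. These curves have
degree $1$ and generate $\Lambda_r$. So the twisted action of $\sigma$ takes the
operator $A$ to $\kappa A+\kappa'$ or to $\kappa A^{\pm1}$. None of these
substitutions changes $\KK(A)$. For $A^{-1}$ this holds because $A\in G$
preserves $C$. Hence $\KK(A)$ is defined over $k$.

By the Theorem, $\KK(A)\setminus0\cong\A(X_{\bar k})\setminus0$. We thus get a
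semilinear Galois action on $Cox(X_{\bar k})$ that permutes the degrees by
$\rho$. It preserves the anticanonical ring of $X_{\bar k}$. It also preserves
the universal torsor, which is the locus where some element of positive degree
of that ring does not vanish. So it defines a descent datum on $X_{\bar k}$,
acting on the Picard group by $\rho$. This is the descent datum of $X$: an
automorphism of $X_{\bar k}$ that acts trivially on the Picard group comes from
an automorphism of $\PP^2$ fixing four points in general position, so it is the
identity.

We have obtained one universal torsor over $X$. Any other is its twist by a
cocycle with values in $T$ \cite[\S2]{CTS}, and we twist $(G,T,V)$ by the same
cocycle. \qed

\medskip
The hypothesis holds for every smooth cubic surface with a $k$-point, whatever
the Galois action on the $27$ lines. Such a surface is unirational \cite{Ko}, so
it has a $k$-point outside the lines, and the tangent plane section at that
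point can be taken as $D$. Each of its universal torsors is therefore open in
the set of vectors $x$, in a form of the $27$-dimensional representation of
$E_6$, such that $x$, $Ax$ and $A^2x$ span a subspace of the cone over the
Cayley plane.

\end{document}
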